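\documentclass[12pt,a4paper]{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[top=2cm, bottom=2cm, left=2cm, right=2cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thIntro}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\FP}{FPdim}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
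\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\vect}{\mathrm{vect}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\Cmix}{\mathrm{C}_{\mathrm{mix}}}
\newcommand{\Hmix}{\mathrm{H}_{\mathrm{mix}}}

\title{\bf Deformations of mixed associators\\ in arbitrary module categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a finite module category $\cM$ over a finite multitensor category $\cC$, Faitg, Gainutdinov, Schweigert and Willprecht identified the deformation cohomology of the mixed associator with relative Ext groups in the Drinfeld center $\cZ(\cC)$, the coefficient being the adjoint algebra $\cA_\cM$. We extend this theorem to every linear module category over every rigid linear monoidal category, with arbitrary module endofunctors as coefficients. The center is then taken in presheaves, or in ind-objects if the action is right exact. The isomorphism holds on cochains and respects the cup product and the Gerstenhaber bracket. Without rigidity the formula with the center is false, and we prove a replacement, in terms of Tambara modules, which needs no hypothesis. Conversely, every commutative algebra in the center of a finite multitensor category is the adjoint algebra of a finite module category. As an application we show that, among finite tensor categories over an algebraically closed field, Ocneanu rigidity for all module categories characterizes the fusion categories of non-zero dimension.
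\end{abstract}

\tableofcontents

\section{Introduction}

Let $\cC$ be a monoidal category, linear over a field $\Bbbk$. The action $\rhd$ of $\cC$ on a module category $\cM$ is associative up to a natural isomorphism
\[ m_{X,Y,M} : X \rhd (Y \rhd M) \to (X \otimes Y) \rhd M, \]
the {\em mixed associator}. Faitg, Gainutdinov, Schweigert and Willprecht \cite{FGSW} attach to $\cM$ and to two module endofunctors $\sF,\sG$ a cochain complex $\Cmix^\bullet(\cM;\sF,\sG)$. If $\sF$ and $\sG$ are the identity, its cohomology is written $\Hmix^\bullet(\cM)$; it classifies the infinitesimal deformations of $m$ in degree 2 and contains their obstructions in degree 3. The main theorem of that paper \cite[Thm.\,3]{FGSW}, obtained for exact module categories in \cite{Wil}, is an isomorphism of vector spaces
\begin{equation}\label{oldThm}
\Hmix^\bullet(\cM) \cong \Ext^\bullet_{\cZ(\cC),\cC}(\one,\cA_\cM).
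\end{equation}
Here Ext is taken relative to the forgetful functor of the Drinfeld center, and $\cA_\cM = \int_M \underline{\Hom}(M,M)$ is the adjoint algebra \cite{Shi2}. It is assumed that $\cC$ is rigid, that both $\cC$ and $\cM$ are finite abelian, and that the functors $- \rhd M$ are right exact. Coefficients are covered when they are of the form $\mathsf{V} \rhd -$ with $\mathsf{V} \in \cZ(\cC)$.

These assumptions exclude the representations of an algebraic group of positive dimension, diagram categories which are not abelian, and actions through a semisimplification. Moreover, an isomorphism of vector spaces does not tell which deformations are obstructed. The purpose of this paper is to find the form of \eqref{oldThm} which has none of these limitations.

\smallskip

For module endofunctors $\sF = (F,\gamma^F)$ and $\sG = (G,\gamma^G)$, consider the presheaf on $\cC$
\begin{equation}\label{defAFG}
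\cA_{\sF,\sG}(X) = \Nat\bigl(F(X \rhd -),G\bigr),
\end{equation}
and write $\cA_\cM$ when both functors are the identity. Let $\widehat{\cC}$ be the category of linear presheaves on $\cC$, equipped with Day convolution.

\begin{thIntro}\label{thm1}{\em (Thm.\,\ref{thmMain})}
Let $\cC$ be rigid, let $\cM$ be any $\cC$-module category and let $\sF,\sG$ be any module endofunctors. Then $\cA_{\sF,\sG}$ has a canonical half-braiding and
\[ \Hmix^\bullet(\cM;\sF,\sG) \cong \Ext^\bullet_{\cZ(\cB),\cB}(\one,\cA_{\sF,\sG}) \qquad \text{with } \cB = \widehat{\cC}. \]
If $\cC$ is abelian and the functors $- \rhd M$ preserve cokernels, one can take $\cB = \Ind(\cC)$. If in addition $\cC$ and $\cM$ are finite abelian and $F$ is right exact, one can take $\cB = \cC$.

The object $\cA_\cM$ is a commutative algebra in $\cZ(\cB)$. This algebra determines the complex $\Cmix^\bullet(\cM)$ with its cup product and Gerstenhaber bracket, as well as the set of all mixed associators for $\rhd$ up to equivalence.
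\end{thIntro}

The case $\cB = \cC$ with trivial coefficients gives back \eqref{oldThm}. The passage to presheaves cannot be avoided: in \S\ref{exNonExact} we give finite $\cC$ and $\cM$, with an action which is not right exact, for which \eqref{oldThm} fails in every positive degree whatever object is put in place of $\cA_\cM$.

One would like to drop rigidity too. This is impossible if the center is kept: in \S\ref{exNonRigid} we give a finite semisimple $\cC$ for which $\cZ(\cC)$ and $\cZ(\widehat{\cC})$ are semisimple, while $\Hmix^2(\vect_\Bbbk) \neq 0$. The correct replacement is the category $\cT$ of {\em Tambara modules} \cite{Tam,PS}. These are bifunctors $\cC^{\mathrm{op}} \times \cC \to \mathrm{Vect}_\Bbbk$ on which $\cC$ acts from both sides. Forgetting the right action gives a category $\cT_\ell$, and the Hom bifunctor $\II$ plays the role of the unit.

\begin{thIntro}\label{thm2}{\em (Thm.\,\ref{thmTambara})}
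For all $\cC$, $\cM$, $\sF$ and $\sG$ we have
\[ \Hmix^\bullet(\cM;\sF,\sG) \cong \Ext^\bullet_{\cT,\cT_\ell}(\II,\cP_{\sF,\sG}), \qquad \text{where } \cP_{\sF,\sG}(X,Y) = \Nat\bigl(F(X \rhd -),Y \rhd G(-)\bigr). \]
\end{thIntro}

We prove Thm.\,\ref{thm2} first and deduce Thm.\,\ref{thm1} from it. The next result is a converse. It says that no smaller class of coefficients would do. By a {\em finite module category} we mean one which is finite abelian and for which the functors $- \rhd M$ are right exact.

\begin{thIntro}\label{thm3}{\em (Thm.\,\ref{thmRealization}, Cor.\,\ref{corSummand})}
For every $P \in \cT$ there is an abelian module category $\cM$ such that $\Ext^\bullet_{\cT,\cT_\ell}(\II,P)$ is a direct summand of $\Hmix^\bullet(\cM)$. If $\cC$ is a finite multitensor category, every commutative algebra in $\cZ(\cC)$ is the adjoint algebra of a finite module category.
\end{thIntro}

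By \cite[Thm.\,5]{FGSW}, abelian module categories over a fusion category with $\dim(\cC) \neq 0$ have no cohomology in positive degrees. Thms.\,\ref{thm2} and \ref{thm3} allow us to reverse this form of Ocneanu rigidity.

\begin{thIntro}\label{thm4}{\em (Thm.\,\ref{thmOcneanu})}
Let $\cC$ be a finite tensor category over an algebraically closed field of any characteristic. Then $\Hmix^1(\cM) = 0$ for all abelian module categories $\cM$ if and only if $\cC$ is a fusion category with $\dim(\cC) \neq 0$.
\end{thIntro}

If only finite module categories are tested, the answer is different: vanishing in any one positive degree is equivalent to the existence of a normalized cointegral (Thm.\,\ref{thmFiniteRigidity}). In characteristic $0$ this condition forces semisimplicity for representation categories of Hopf algebras. We do not know whether it does so for all finite tensor categories.

\begin{remark}
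The link between Davydov--Yetter (DY) cohomology and the center was found in \cite{GHS} and developed in \cite{FGS,FGS2}, for a finite rigid source category. Our arguments apply to any linear monoidal functor (Rmk.\,\ref{rmkDY}). Yetter \cite{Yet2} gave another description of DY cohomology by derived functors, using bimodules over the functor, and Mader \cite{Mad} proved that it is unchanged by passing to presheaves or ind-objects. The equivalence $\cT \simeq \cZ(\widehat{\cC})$ for rigid $\cC$ is due to Tambara \cite{Tam}. In the finite case, $\cA_{\sF,\sG}$ is the object of internal natural transformations of Fuchs and Schweigert \cite{FS}, and the commutativity of $\cA_\cM$ is known \cite{Dav2,FS}. Operations on cochains with values in a central algebra appear in \cite{BBK}, and for absolute Ext groups in \cite{FK,SW}.
\end{remark}

\noindent\textbf{Conventions.} The category $\cC$ is small and strict monoidal. Categories and functors are $\Bbbk$-linear, and $\otimes$ and $\rhd$ are bilinear. Nothing else is assumed unless it is stated. Natural transformations are supposed to form sets, after enlarging the universe if necessary. Tensor products are written by juxtaposition and an object also denotes its identity morphism, while composition is always written $\circ$. By coherence, we omit the constraints of monoidal functors and of module categories from formulas. Duality morphisms are $\ev_X : X^*X \to \one$ and $\coev_X : \one \to XX^*$. Half-braidings have the form $b_Z : VZ \to ZV$. A finite multitensor category is a rigid monoidal category which is finite abelian, and a finite tensor category has in addition $\mathrm{End}(\one) = \Bbbk$.

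\section{Mixed associator cohomology and Tambara modules}\label{secTambara}

In this section $\cC$ is arbitrary. We attach a cochain complex to each Tambara module and show that it computes relative Ext groups.

\subsection{Tambara modules and their cochains}

For a bilinear functor $P : \cC^{\mathrm{op}} \times \cC \to \mathrm{Vect}_\Bbbk$, we write $v \circ p \circ u$ for the action of morphisms $u,v$ on an element $p \in P(X,Y)$.

\begin{definition}
A left Tambara module is such a functor $P$ together with linear maps $P(X,Y) \to P(ZX,ZY)$, $p \mapsto Z \cdot p$, satisfying
\begin{enumerate}[label={\rm (T\arabic*)},itemsep=0em,topsep=.3em]
\item $Z \cdot (v \circ p \circ u) = Zv \circ (Z \cdot p) \circ Zu$,
\item $wY \circ (Z \cdot p) = (Z' \cdot p) \circ wX$ for all $w : Z \to Z'$,
\item $\one \cdot p = p$ and $Z \cdot (Z' \cdot p) = ZZ' \cdot p$.
\end{enumerate}
A Tambara module has in addition linear maps $P(X,Y) \to P(XZ,YZ)$, $p \mapsto p \cdot Z$, which satisfy the mirror images of these axioms and $(Z \cdot p) \cdot Z' = Z \cdot (p \cdot Z')$.
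\end{definition}

Morphisms are natural transformations commuting with the actions. This defines the categories $\cT_\ell$ and $\cT$. We denote by $\II \in \cT$ the functor $\Hom_\cC$, on which $\cC$ acts by tensor product.

For $P \in \cT$, let $\rC^n(P)$ be the space of families $f_{X_1,\ldots,X_n} \in P(X_1 \cdots X_n, X_1 \cdots X_n)$ which are {\em natural}, in the sense that
\[ (w_1 \cdots w_n) \circ f_{X_1,\ldots,X_n} = f_{Y_1,\ldots,Y_n} \circ (w_1 \cdots w_n) \quad \text{for all } w_i : X_i \to Y_i. \]
In particular $\rC^0(P) = P(\one,\one)$. We put $d = \sum_{i=0}^{n+1} (-1)^i \partial_i$, where
\begin{equation}\label{cofaces}
(\partial_i f)_{X_1,\ldots,X_{n+1}} = \begin{cases}
X_1 \cdot f_{X_2,\ldots,X_{n+1}} & \text{if } i = 0,\\
f_{X_1,\ldots,X_iX_{i+1},\ldots,X_{n+1}} & \text{if } 1 \leq i \leq n,\\
f_{X_1,\ldots,X_n} \cdot X_{n+1} & \text{if } i = n+1.
\end{cases}
\end{equation}

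\begin{example}\label{exDY}
Let $\Gamma : \cC \to \cD$ be a monoidal functor. Let $V,W \in \cD$ carry half-braidings relative to $\Gamma$, written $t^V_Z : V\Gamma(Z) \to \Gamma(Z)V$ and $t^W_Z$. Put
\begin{gather*}
P(X,Y) = \Hom_\cD\bigl(V\Gamma(X),\Gamma(Y)W\bigr),\\
Z \cdot p = \Gamma(Z)p \circ t^V_Z\Gamma(X), \qquad p \cdot Z = \Gamma(Y)t^W_Z \circ p\Gamma(Z).
\end{gather*}
Axiom (T1) and the commutation of the two actions follow from the functoriality of $\otimes$. Axiom (T2) is the naturality of the half-braidings and (T3) is their multiplicativity. Thus $P \in \cT$, and $\rC^\bullet(P)$ is by definition the DY complex of $\Gamma$ with coefficients $V,W$ \cite{GHS}.

For the functor $X \mapsto X \rhd -$ from $\cC$ to the endofunctors of $\cM$, with $V = F$ and $W = G$, we obtain the module $\cP_{\sF,\sG}$ of Thm.\,\ref{thm2}. Its actions are
\[ (Z \cdot p)_M = (Z \rhd p_M) \circ \gamma^F_{Z,X \rhd M}, \qquad (p \cdot Z)_M = (Y \rhd \gamma^G_{Z,M}) \circ p_{Z \rhd M}. \]
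An $n$-cochain is a natural family of morphisms $F(X_1 \rhd \cdots \rhd X_n \rhd M) \to X_1 \cdots X_n \rhd G(M)$, and \eqref{cofaces} are the coface maps of \cite[\S 2.1.3]{FGSW}. Hence
\begin{equation}\label{mixIsC}
\Cmix^\bullet(\cM;\sF,\sG) = \rC^\bullet(\cP_{\sF,\sG}).
\end{equation}
We write $\cP_\cM$ in the case of trivial coefficients.
\end{example}

\subsection{Relation with relative Ext groups}

We use the relative homological algebra of \cite[Chap.\,IX]{ML}, reviewed in \cite[\S 2.1]{FGS}. A {\em resolvent pair} is an exact faithful functor $U : \mathcal{E} \to \mathcal{F}$ between abelian categories together with a left adjoint $L$. An exact sequence is {\em allowable} if $U$ splits it. An object $V$ is {\em relatively projective} if $\Hom(V,-)$ is exact on allowable sequences, or equivalently if $V$ is a summand of some $L(N)$. The groups $\Ext^\bullet_{\mathcal{E},\mathcal{F}}(V,W)$ are computed from any allowable resolution of $V$ by relatively projective objects. Allowable short exact sequences give long exact sequences.

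\begin{lemma}\label{lemCobar}
Assume that $U$ also has a right adjoint $R$, and let $\eta$ be the unit of the monad $T = RU$. Then $\Ext^\bullet_{\mathcal{E},\mathcal{F}}(V,W)$ is the cohomology of the complex $\Hom_{\mathcal{E}}(V,T^{\bullet+1}W)$ with differential $\sum_{i=0}^{n+1} (-1)^i T^i\eta T^{n+1-i}$ in degree $n$.
\end{lemma}
\begin{proof}
Let $B_p = (LU)^{p+1}V$ be the bar resolution. Both augmented complexes $B_\bullet \to V$ and $W \to T^{\bullet+1}W$ become contractible under $U$. By adjunction, the functors $\Hom(-,T^{q+1}W)$ and $\Hom(B_p,-)$ factor through $U$, so they send these complexes to exact ones. Therefore the double complex $\Hom(B_p,T^{q+1}W)$ has the same cohomology as each of $\Hom(B_\bullet,W)$ and $\Hom(V,T^{\bullet+1}W)$.
\end{proof}

The objects of $\cT$ and $\cT_\ell$ are families of vector spaces with linear operators subject to linear relations. They are thus modules over small linear categories, see \cite{PS}, and the forgetful functor $U : \cT \to \cT_\ell$ is a restriction of scalars. In particular $U$ has a left adjoint $L$, and we get a resolvent pair.

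The right adjoint is explicit. For $Q \in \cT_\ell$, let $RQ(X,Y)$ be the space of families $q_Z \in Q(XZ,YZ)$ such that $Yw \circ q_Z = q_{Z'} \circ Xw$ for all $w : Z \to Z'$. The formulas
\[ (v \circ q \circ u)_Z = vZ \circ q_Z \circ uZ, \qquad (Z' \cdot q)_Z = Z' \cdot q_Z, \qquad (q \cdot Z')_Z = q_{Z'Z} \]
make $RQ$ a Tambara module. The unit is $\eta(p) = (p \cdot Z)_Z$ and the counit is $q \mapsto q_{\one}$. The triangle identities amount to $p \cdot \one = p$ and $(q \cdot Z)_{\one} = q_Z$.

\begin{lemma}\label{lemYoneda}
Evaluation at $\id_{\one}$ identifies $\Hom_{\cT_\ell}(\II,Q)$ with $Q(\one,\one)$. For $P \in \cT$, it identifies $\Hom_\cT(\II,P)$ with the space of $p \in P(\one,\one)$ which are invariant, meaning that $Z \cdot p = p \cdot Z$ for all $Z$.
\end{lemma}
\begin{proof}
A morphism with value $q$ at $\id_{\one}$ must send $u : X \to Y$ to $u \circ (X \cdot q)$. This element equals $(Y \cdot q) \circ u$ by (T2), so the formula is natural in both variables. It commutes with the left action by (T1) and (T3). It commutes with the right action if and only if $XZ \cdot q = X \cdot q \cdot Z$ for all $X,Z$, that is, if and only if $q$ is invariant.
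\end{proof}

\begin{theorem}\label{thmTambara}
For $P \in \cT$ there is a natural isomorphism of complexes $\rC^\bullet(P) \cong \Hom_\cT(\II,T^{\bullet+1}P)$. Hence the cohomology of $\rC^\bullet(P)$ is $\Ext^\bullet_{\cT,\cT_\ell}(\II,P)$. In particular
\[ \Hmix^\bullet(\cM;\sF,\sG) \cong \Ext^\bullet_{\cT,\cT_\ell}(\II,\cP_{\sF,\sG}) \]
for every module category $\cM$ and all module endofunctors $\sF,\sG$.
\end{theorem}
\begin{proof}
By induction, $T^nP(X,Y)$ consists of the families $p_{Z_1,\ldots,Z_n} \in P(XZ_1 \cdots Z_n,YZ_1 \cdots Z_n)$ which are natural in each $Z_i$, where $Z_1$ comes from the outermost copy of $T$. In particular $T^nP(\one,\one) = \rC^n(P)$. The adjunction and Lemma \ref{lemYoneda} give
\[ \Hom_\cT(\II,T^{n+1}P) \cong \Hom_{\cT_\ell}(\II,UT^nP) \cong \rC^n(P). \]
This isomorphism sends an invariant element $\widehat{f} \in T^{n+1}P(\one,\one)$ to $f_{X_1,\ldots,X_n} = \widehat{f}_{\one,X_1,\ldots,X_n}$. Taking the component $(\one,X_1,\ldots,X_n)$ of the equality $\widehat{f} \cdot X_0 = X_0 \cdot \widehat{f}$, we find
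\begin{equation}\label{fhat}
\widehat{f}_{X_0,X_1,\ldots,X_n} = X_0 \cdot f_{X_1,\ldots,X_n}.
\end{equation}
By the formula for $\eta$, the image of $\widehat{f}$ under $T^i\eta T^{n+1-i}$ has components
\[ \widehat{f}_{X_0,\ldots,X_iX_{i+1},\ldots,X_{n+1}} \quad \text{for } 0 \leq i \leq n, \qquad \widehat{f}_{X_0,\ldots,X_n} \cdot X_{n+1} \quad \text{for } i = n+1. \]
Setting $X_0 = \one$ and using \eqref{fhat}, we obtain exactly the maps \eqref{cofaces}. The other claims follow from Lemma \ref{lemCobar} and \eqref{mixIsC}.
\end{proof}

\subsection{Products on cochains}\label{subsecProducts}

\begin{definition}\label{defComm}
A commutative algebra in $\cT$ is a Tambara module $P$ with a morphism $\II \to P$ and an associative bilinear composition $\ast : P(Y,Z) \times P(X,Y) \to P(X,Z)$, subject to three conditions. Composition with the image of a morphism of $\cC$ is the given action of that morphism. Both actions of $\cC$ preserve $\ast$. Finally,
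\begin{equation}\label{interchange}
(p \cdot Y') \ast (X \cdot q) = (Y \cdot q) \ast (p \cdot X') \quad \text{for all } p \in P(X,Y),\; q \in P(X',Y').
\end{equation}
\end{definition}

Equivalently, the spaces $P(X,Y)$ are the Hom spaces of a strict monoidal category $\cK_P$, which receives a strict monoidal functor from $\cC$ that is the identity on objects. The tensor product of $p$ and $q$ is the common value in \eqref{interchange}. Any monoidal functor $\Gamma$ gives an example, namely $\Hom_\cD(\Gamma(X),\Gamma(Y))$. In particular $\cP_\cM$ is a commutative algebra under the composition of natural transformations.

For such a $P$, the complex $\rC^\bullet(P)$ is the DY complex of $\cC \to \cK_P$. It therefore carries Yetter's comp-algebra operations \cite{Yet}. Let $f \in \rC^r(P)$ and $g \in \rC^s(P)$, and put $X = X_1 \cdots X_{i-1}$, $Y = Y_1 \cdots Y_s$ and $Z = X_{i+1} \cdots X_r$. Then
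\begin{equation}\label{compi}
(f \circ_i g)_{X_1,\ldots,X_{i-1},Y_1,\ldots,Y_s,X_{i+1},\ldots,X_r} = f_{X_1,\ldots,X_{i-1},Y,X_{i+1},\ldots,X_r} \ast (X \cdot g_{Y_1,\ldots,Y_s} \cdot Z).
\end{equation}
For $P = \cP_\cM$ these are the operations of \cite[App.\,A.3]{FGSW}. The cup product and the Gerstenhaber bracket are built from them and from the identity 2-cochain.

\begin{lemma}\label{lemMC}
The commutative algebra $\cP_\cM$ determines the mixed associators for $\rhd$ and their equivalences. The same is true for the deformations of $m$ of any order.
\end{lemma}
\begin{proof}
Every natural isomorphism with the same source and target as $m$ is $\phi \circ m$ for a unique $\phi \in \rC^2(\cP_\cM)$ whose components are invertible for $\ast$. The pentagon and unit axioms for $\phi \circ m$ read
\[ \phi \circ_1 \phi = \phi \circ_2 \phi, \qquad \phi_{X,\one} = \phi_{\one,X} = \id. \]
Two solutions $\phi,\phi'$ are equivalent if they are related by a module structure on the identity functor \cite[\S 2.1.1]{FGSW}. This means that
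\[ \phi'_{X,Y} \ast (X \cdot \theta_Y) \ast (\theta_X \cdot Y) = \theta_{XY} \ast \phi_{X,Y} \]
for some $\theta \in \rC^1(\cP_\cM)$ with invertible components. For deformations of order $N$, extend the scalars in these equations to $\Bbbk[h]/\langle h^{N+1} \rangle$.
\end{proof}

\section{Adjunction theorem for rigid categories}\label{secRigid}

Throughout this section $\cC$ is rigid. We translate Thm.\,\ref{thmTambara} into a statement about the Drinfeld center.

\subsection{Comparison with the center}

We treat three abelian monoidal categories $\cB$ at once. Each contains $\cC$ as a full monoidal subcategory, and $V \mapsto \Hom_\cB(-,V)|_\cC$ identifies it with a full subcategory of presheaves:
\begin{enumerate}[label=(\alph*),itemsep=0em,topsep=.3em]
\item $\cB = \widehat{\cC}$ consists of all presheaves.
\item If $\cC$ is abelian, $\cB = \Ind(\cC)$ consists of the left exact presheaves.
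\item If $\cC$ is finite abelian, $\cB = \cC$ consists of the left exact presheaves with finite-dimensional values.
\end{enumerate}
In (a) and (b), each object is canonically a colimit of objects of $\cC$, and $\otimes$ preserves colimits in each variable. This has two standard consequences, which are trivial in case (c). First, a half-braiding defined on the objects of $\cC$ extends uniquely to $\cB$. Second, morphisms $VV' \to V''$ correspond to natural bilinear maps $\Hom(X,V) \times \Hom(X',V') \to \Hom(XX',V'')$ with $X,X' \in \cC$.

Tensoring with an object of $\cC$ is exact, so $\cZ(\cB)$ is abelian and the forgetful functor to $\cB$ is exact. It has the left adjoint $V \mapsto \int^{Z \in \cC} Z^*VZ$ \cite{DS,BV}, and we obtain a resolvent pair.

For $V \in \cB$, define a left Tambara module by
\[ P_V(X,Y) = \Hom_\cB(X,YV), \qquad Z \cdot p = Zp. \]
If $V$ has a half-braiding $b$, then $p \cdot Z = Yb_Z \circ pZ$ makes $P_V$ a Tambara module, by Example \ref{exDY}. Note that $P_{\one} = \II$. In case (a) the first part of the next proposition is Tambara's theorem \cite{Tam}, see also \cite{PS}. We include the proof because we need the other cases and the explicit formulas.

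\begin{proposition}\label{propCompare}
1. The assignment $V \mapsto P_V$ defines fully faithful functors $\cB \to \cT_\ell$ and $\cZ(\cB) \to \cT$. In both cases, the essential image consists of the modules $P$ such that the presheaf $P(-,\one)$ lies in $\cB$.
\\2. For $W \in \cZ(\cB)$, the complex $\rC^\bullet(P_W)$ is isomorphic to the complex of Lemma \ref{lemCobar} which computes $\Ext^\bullet_{\cZ(\cB),\cB}(\one,W)$.
\end{proposition}
\begin{proof}
1. Let $Q \in \cT_\ell$. By (T1)--(T3) and the zig-zag identities, the map
\[ \kappa : Q(X,Y) \to Q(Y^*X,\one), \qquad q \mapsto \ev_Y \circ (Y^* \cdot q) \]
has the inverse $a \mapsto (Y \cdot a) \circ \coev_YX$. In particular, every element of $Q(X,Y)$ can be written
\begin{equation}\label{normalForm}
q = (Y \cdot a) \circ u \quad \text{with } a \in Q(X',\one) \text{ and } u : X \to YX'.
\end{equation}
For any such expression we have $\kappa(q) = a \circ \ev_YX' \circ Y^*u$. Thus, if $\varphi : Q(-,\one) \to Q'(-,\one)$ is a morphism of presheaves, the map $\kappa^{-1} \circ \varphi \circ \kappa$ sends $q$ to $(Y \cdot \varphi(a)) \circ u$. The operations of $Q$ leave $a$ unchanged: for $v : Y \to Y'$,
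\[ v \circ q \circ u' = (Y' \cdot a) \circ vX' \circ u \circ u', \qquad Z \cdot q = (ZY \cdot a) \circ Zu. \]
Hence $\kappa^{-1} \circ \varphi \circ \kappa$ is a morphism in $\cT_\ell$, and by \eqref{normalForm} it is the only one extending $\varphi$. So the functor $Q \mapsto Q(-,\one)$ is fully faithful. It sends $P_V$ to $V$, which proves the claim for $\cB \to \cT_\ell$.

We now determine the right actions on $P_V$. For fixed $Z$, duality identifies the left module $(X,Y) \mapsto P_V(XZ,YZ)$ with $P_{ZVZ^*}$. A map $p \mapsto p \cdot Z$ which satisfies the mirror of (T1) and commutes with the left action is therefore given by a unique morphism $V \to ZVZ^*$. Equivalently, $p \cdot Z = Yb_Z \circ pZ$ for a unique $b_Z : VZ \to ZV$. The mirror of (T2) says that $b$ is natural. The mirror of (T3) says that $b_{\one} = \id$ and $b_{ZZ'} = Zb_{Z'} \circ b_ZZ'$. Then $b_Z$ is invertible, its inverse being the mate of $b_{{}^*\!Z}$, so $b$ is a half-braiding. Finally, a morphism $V \to V'$ commutes with the right actions if and only if it commutes with the half-braidings.

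2. For $V \in \cB$, the space $RP_V(X,\one)$ consists of the natural families $XZ \to ZV$, with $Z \in \cC$. In cases (b) and (c) it is left exact in $X$, because $\otimes$ is exact. In case (c) it is finite-dimensional, because such a family is determined by its value on a projective generator. By item 1, the functor $R$ thus restricts to a functor $\cB \to \cZ(\cB)$, which is right adjoint to the forgetful functor. The complexes of Lemma \ref{lemCobar} for the two resolvent pairs are then identified, and Thm.\,\ref{thmTambara} applies.
\end{proof}

\begin{lemma}\label{lemAlgebra}
Let $(\cA,b) \in \cZ(\cB)$ and suppose that $P_\cA$ is a commutative algebra in $\cT$. There is a unique morphism $\mu : \cA\cA \to \cA$ such that
\begin{equation}\label{kleisli}
p \ast q = Z\mu \circ p\cA \circ q \quad \text{for all } q : X \to Y\cA, \;\; p : Y \to Z\cA.
\end{equation}
With the unit $e : \one \to \cA$ given by $\II \to P_\cA$, it makes $\cA$ an algebra in $\cZ(\cB)$, and $\mu \circ b_\cA = \mu$.
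\end{lemma}
\begin{proof}
For $a : X \to \cA$ and $a' : X' \to \cA$, the element $a \ast (X \cdot a')$ is bilinear and natural in $(a,a')$. It therefore equals $\mu \circ aa'$ for a unique $\mu$. As in \eqref{normalForm}, write $q = Ya' \circ u$ and $p = Za \circ v$, with $u : X \to YX'$ and $v : Y \to ZY'$. Then
\[ p \ast q = \bigl(Z \cdot (a \ast (Y' \cdot a'))\bigr) \circ vX' \circ u = Z\mu \circ Zaa' \circ vX' \circ u = Z\mu \circ p\cA \circ q. \]
This is \eqref{kleisli}. The remaining identities can be tested on tensor products of morphisms from objects of $\cC$ to $\cA$. Associativity and unitality come from those of $\ast$. Since the right action preserves $\ast$, we have
\[ b_Z \circ \mu Z \circ aa'Z = (a \cdot Z) \ast (X \cdot a' \cdot Z) = Z\mu \circ b_Z\cA \circ \cA b_Z \circ aa'Z, \]
so $\mu$ is a morphism in $\cZ(\cB)$. Finally \eqref{interchange} gives
\[ \mu \circ aa' = a' \ast (a \cdot X') = \mu \circ a'\cA \circ b_{X'} \circ aX' = \mu \circ b_\cA \circ aa'. \qedhere \]
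\end{proof}

\subsection{The adjoint algebra of an arbitrary module category}

The presheaf \eqref{defAFG} is $\cA_{\sF,\sG} = \cP_{\sF,\sG}(-,\one)$. Whenever it lies in $\cB$, Prop.\,\ref{propCompare} equips it with a half-braiding $b$ such that $\cP_{\sF,\sG} \cong P_{\cA_{\sF,\sG}}$.

\begin{theorem}\label{thmMain}
Let $\cC$ be rigid, let $\cM$ be a $\cC$-module category and let $\sF,\sG$ be module endofunctors. Assume one of the following:
\begin{enumerate}[label={\rm (\alph*)},itemsep=0em,topsep=.3em]
\item $\cB = \widehat{\cC}$;
\item $\cB = \Ind(\cC)$, where $\cC$ is abelian and the functors $- \rhd M$ preserve cokernels;
\item $\cB = \cC$, where $\cC$ is finite abelian, $\cM$ is a finite module category and $F$ is right exact.
\end{enumerate}
1. We have $\cA_{\sF,\sG} \in \cZ(\cB)$ and $\Cmix^\bullet(\cM;\sF,\sG) \cong \rC^\bullet(P_{\cA_{\sF,\sG}})$. Consequently
\[ \Hmix^\bullet(\cM;\sF,\sG) \cong \Ext^\bullet_{\cZ(\cB),\cB}(\one,\cA_{\sF,\sG}). \]
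2. The object $\cA = \cA_\cM$ is a commutative algebra in $\cZ(\cB)$. In the notation of \eqref{compi}, the isomorphism of item 1 turns $f \circ_i g$ into the cochain with components
\begin{equation}\label{compiCenter}
XYZ\mu \;\circ\; f_{X_1,\ldots,Y,\ldots,X_r}\cA \;\circ\; XYb_Z \;\circ\; Xg_{Y_1,\ldots,Y_s}Z.
\end{equation}
3. If two $\cC$-module categories have isomorphic adjoint algebras, their deformation complexes are isomorphic comp-algebras. Moreover their mixed associators, and the deformations of any order, correspond bijectively in a way which preserves equivalence.
\end{theorem}
\begin{proof}
1. Using $\gamma^F$, we have $\cA_{\sF,\sG}(X) \cong \int_M \Hom_\cM(X \rhd F(M),G(M))$. In cases (b) and (c) this is a limit of left exact presheaves, so it is left exact. In case (c) the functor $X \rhd F(-)$ is right exact, since $X \rhd -$ has a right adjoint. A natural transformation out of it is thus determined by its value on a projective generator of $\cM$, and $\cA_{\sF,\sG}(X)$ is finite-dimensional. So $\cA_{\sF,\sG}$ lies in $\cB$ in all cases. We conclude by \eqref{mixIsC} and Prop.\,\ref{propCompare}.

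2. Apply Lemma \ref{lemAlgebra} to $\cP_\cM \cong P_\cA$ and substitute \eqref{kleisli} into \eqref{compi}.

3. By \eqref{kleisli}, the algebra $\cA_\cM$ determines the algebra $\cP_\cM$. Now use item 2 and Lemma~\ref{lemMC}.
\end{proof}

\begin{remark}\label{rmkUniversal}
Let $(V,t) \in \cZ(\cC)$. An element $a \in \cA_\cM(V)$ is a morphism $V \to \cA_\cM$ in the center if and only if $a \cdot Z = (Z \cdot a) \circ t_Z$ for all $Z$. In components this reads
\begin{equation}\label{moduleTransfo}
a_{Z \rhd M} = (Z \rhd a_M) \circ (t_Z \rhd M),
\end{equation}
which says that $a$ is a module transformation from $V \rhd -$ to the identity. This universal property defines the adjoint algebra in \cite[\S 3.2]{FGSW}, and in both constructions the product comes from composing such transformations. So Thm.\,\ref{thmMain}(c) contains \eqref{oldThm}.
\end{remark}

\begin{remark}\label{rmkDY}
By Example \ref{exDY}, Thm.\,\ref{thmTambara} computes the DY cohomology of any linear monoidal functor $\Gamma$ with any coefficients $V,W$. If $\cC$ is rigid, this cohomology is $\Ext^\bullet_{\cZ(\widehat{\cC}),\widehat{\cC}}$ of $\one$ with values in the presheaf $\Hom_\cD(V\Gamma(-),W)$. This extends the adjunction theorem \cite[Thm.\,1]{FGS2}, where $\cC$ is finite, the tensor product of $\cD$ is right exact and $\Gamma$ has a right adjoint.
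\end{remark}

\section{Realization and rigidity via the adjoint algebra}\label{secRealization}

We now construct module categories with a prescribed adjoint algebra. This allows us to turn the vanishing of mixed associator cohomology into a statement about $\cC$ alone.

\subsection{Module categories from commutative algebras}

Let $\cD$ be an abelian monoidal category whose tensor product is right exact in each variable. Let $\Sigma$ be a set of objects containing $\one$. Assume that for all $D,N \in \cD$ the morphisms $Du$, with $u : V \to N$ and $V \in \Sigma$, are jointly epimorphic.

Let $\cM(\cD,\Sigma)$ be the category of triples $(N_1,N_2,\psi)$, where $N_1,N_2 \in \cD$ and $\psi$ is an arbitrary family of morphisms $\psi_V : N_1V \to N_2$ indexed by $V \in \Sigma$. Morphisms are pairs of morphisms of $\cD$ which commute with the $\psi_V$. Since $- \otimes V$ is right exact, this category is abelian, with kernels and cokernels computed componentwise. It is a $\cD$-module category for
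\[ D \rhd (N_1,N_2,\psi) = (DN_1,DN_2,D\psi). \]

\begin{lemma}\label{lemFullyFaithful}
The map $\Hom_\cD(D,D') \to \Nat(D \rhd -,D' \rhd -)$ is bijective for all $D,D' \in \cD$.
\end{lemma}
\begin{proof}
Injectivity is seen on the object $(\one,0,0)$. Let $\alpha : D \rhd - \Rightarrow D' \rhd -$. Its values on $(N,0,0)$ and on $(0,N,0)$ define natural transformations $\beta^1_N,\beta^2_N : DN \to D'N$. Naturality with respect to
\[ (0,N_2,0) \to (N_1,N_2,\psi) \to (N_1,0,0) \]
shows that the value of $\alpha$ on the middle object is $(\beta^1_{N_1},\beta^2_{N_2})$.

Fix $V \in \Sigma$ and take the object $(N,NV,\psi)$ with $\psi_V = \id$ and all other components zero. The value of $\alpha$ on it is a morphism, which means that $\beta^2_{NV} = \beta^1_NV$. For $V = \one$ we get $\beta^1 = \beta^2$; call it $\beta$. For $N = \one$ we get $\beta_V = \beta_{\one}V$. Hence for every $u : V \to N$ with $V \in \Sigma$,
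\[ \beta_N \circ Du = D'u \circ \beta_{\one}V = \beta_{\one}N \circ Du. \]
It follows that $\beta_N = \beta_{\one}N$, so $\alpha$ is the image of $\beta_{\one}$.
\end{proof}

Consequently, if $\cC$ acts on $\cM = \cM(\cD,\Sigma)$ through a monoidal functor $\Gamma : \cC \to \cD$, we have an isomorphism of commutative algebras in $\cT$
\begin{equation}\label{realize}
\cP_\cM(X,Y) \cong \Hom_\cD(\Gamma(X),\Gamma(Y)).
\end{equation}

\begin{theorem}\label{thmRealization}
1. For any $\cC$, every commutative algebra in $\cT$ is isomorphic to $\cP_\cM$ for some abelian module category $\cM$.
\\2. If $\cC$ is a finite multitensor category, every commutative algebra in $\cZ(\cC)$ is isomorphic to $\cA_\cM$ for some finite module category $\cM$.
\end{theorem}
\begin{proof}
1. Given $P$, let $\cD$ be the category of presheaves on $\cK_P$ with Day convolution. Let $\Sigma$ be the set of representable presheaves and let $\Gamma$ be the composite $\cC \to \cK_P \to \cD$. Every presheaf is a quotient of a sum of representable ones and $\otimes$ preserves colimits, so the assumptions above hold. The right-hand side of \eqref{realize} is $P$ by the Yoneda lemma.

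2. Given $(\cA,b,\mu)$, let $\cD$ be the category of right $\cA$-modules in $\cC$, which is finite abelian. A right module $(N,r)$ is a bimodule for the left action $r \circ b_N$. This makes $\cD$ monoidal for the right exact product $\otimes_\cA$, and the free module functor $\Gamma(X) = X\cA$ is exact and monoidal \cite{Sch,BN}. We have $\Hom_\cD(\Gamma(X),\Gamma(Y)) = \Hom_\cC(X,Y\cA)$. Under this identification, composition is \eqref{kleisli}, and tensoring $p$ with $\Gamma(Z)$ on the left or on the right gives $Zp$ or $Yb_Z \circ pZ$ respectively.

Let $\Sigma$ consist of the unit of $\cD$ and a projective generator $Q$. By \eqref{realize}, $\cM = \cM(\cD,\Sigma)$ satisfies $\cP_\cM \cong P_\cA$ as commutative algebras. So $\cA_\cM \cong \cA$ by Prop.\,\ref{propCompare} and Lemma \ref{lemAlgebra}. The functors $- \rhd M$ are right exact, since $\Gamma$ and $\otimes_\cA$ are. It remains to see that $\cM$ is finite. Write $\cD \simeq \Lambda\text{-}\mathrm{mod}$ with $\Lambda$ finite-dimensional. By the Eilenberg--Watts theorem, the functor $- \otimes_\cA (\cA \oplus Q)$ is $E \otimes_\Lambda -$ for a finite-dimensional bimodule $E$. Then $\cM$ is the category of finite-dimensional modules over the algebra $\left(\begin{smallmatrix} \Lambda & 0\\ E & \Lambda \end{smallmatrix}\right)$.
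\end{proof}

\begin{corollary}\label{corSummand}
1. For every $P \in \cT$, there is an abelian module category $\cM$ such that $\Ext^\bullet_{\cT,\cT_\ell}(\II,P)$ is a direct summand of $\Hmix^\bullet(\cM)$.
\\2. If $\cC$ is a finite multitensor category and $W \in \cZ(\cC)$, there is a finite module category $\cM$ such that $\Ext^\bullet_{\cZ(\cC),\cC}(\one,W)$ is a direct summand of $\Hmix^\bullet(\cM)$.
\end{corollary}
\begin{proof}
Equip $\II \oplus P$ with the composition $(u,p) \ast (u',p') = (u \circ u',\, u \circ p' + p \circ u')$. Condition \eqref{interchange} is (T2) or its mirror when exactly one argument lies in $P$, and both sides vanish when both do. So $\II \oplus P$ is a commutative algebra. In the same way, $\one \oplus W$ with zero product on $W$ is a commutative algebra in $\cZ(\cC)$. Realize these algebras by Thm.\,\ref{thmRealization}, and apply Thms.\,\ref{thmTambara} and \ref{thmMain}.
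\end{proof}

\subsection{Rigidity of finite module categories}

Let $\cC$ be a finite multitensor category. Let $\cL = \int^Z Z^*Z \in \cZ(\cC)$ be the image of $\one$ under the left adjoint of the forgetful functor. The counit gives an allowable sequence
\begin{equation}\label{seqL}
0 \longrightarrow K \longrightarrow \cL \overset{\varepsilon}{\longrightarrow} \one \longrightarrow 0.
\end{equation}
A section of $\varepsilon$ in $\cZ(\cC)$ is called a {\em normalized cointegral} \cite{BV,Shi1}.

\begin{theorem}\label{thmFiniteRigidity}
The following are equivalent:
\begin{enumerate}[label={\rm (\roman*)},itemsep=0em,topsep=.3em]
\item $\cC$ has a normalized cointegral.
\item $\Hmix^{>0}(\cM;\sF,\sG) = 0$ for all $\sF,\sG$, whenever the functors $- \rhd M$ preserve cokernels.
\item There is $n \geq 1$ such that $\Hmix^n(\cM) = 0$ for all finite module categories $\cM$.
\end{enumerate}
If they fail, some finite module category has a family of mixed associators $m + tc$, with $t \in \Bbbk$, where $c$ has a non-zero class in $\Hmix^2$.
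\end{theorem}
\begin{proof}
The coend $\cL$ is a finite colimit, computed on a projective generator, so it is also the free object on $\one$ in $\cZ(\Ind(\cC))$. Under (i), the object $\one$ is thus relatively projective there, and (ii) follows from Thm.\,\ref{thmMain}(b). Clearly (ii) implies (iii).

Suppose that (i) fails, so that $\Ext^1(\one,K) \neq 0$, where Ext stands for $\Ext_{\cZ(\cC),\cC}$. We shift the degree, with the methods of \cite[\S 3]{FGS}. Tensoring with an object of $\cZ(\cC)$ preserves allowable sequences. By duality, the relatively projective objects therefore form a two-sided tensor ideal. This ideal contains $\cL^*$, which is a summand of $\cL^*\cL\cL^*$. If $B_\bullet$ is a relatively projective resolution of $\one$, then $\cL^*B_\bullet$ is one of $\cL^*$, and $\Hom(B_\bullet,\cL W) \cong \Hom(\cL^*B_\bullet,W)$. Hence $\Ext^{>0}(\one,\cL W) = 0$ for all $W$.

Tensoring \eqref{seqL} with $W$ now gives $\Ext^n(\one,W) \cong \Ext^{n+1}(\one,KW)$ for $n \geq 1$. It follows that $\Ext^n(\one,K^{\otimes n}) \neq 0$ for all $n \geq 1$. By Cor.\,\ref{corSummand}, (iii) fails.

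For the last claim, take a finite $\cM$ whose adjoint algebra is the square-zero extension $\one \oplus K^{\otimes 2}$. Choose a 2-cocycle $c'$ with values in $K^{\otimes 2}$ and non-zero class. We may assume that it is normalized, because the normalized subcomplex of a cosimplicial vector space has the same cohomology. By \eqref{compiCenter} we have $c' \circ_i c' = 0$. So $\phi = \id + tc'$ has the inverse $\id - tc'$ and satisfies the equations in the proof of Lemma \ref{lemMC}. Put $c = c' \circ m$.
\end{proof}

\begin{example}\label{exHopf}
Let $\cC = H\text{-}\mathrm{mod}$ for a finite-dimensional Hopf algebra $H$. As a module over the subalgebra $(H^*)^{\mathrm{op}}$ of the Drinfeld double, $\cL$ is the regular module and $\varepsilon$ is the counit. By Maschke's theorem, (i) implies that $H^*$ is semisimple. In characteristic $0$ this implies that $H$ is semisimple \cite{LR}. So in characteristic $0$, every non-semisimple $H$ has a finite module category whose mixed associator admits a non-trivial unobstructed deformation.

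In contrast, for the group algebra of a finite group, the characteristic function of the neutral element is a normalized cointegral. Thus (ii) holds for finite groups in every characteristic.
\end{example}

\subsection{Converse to Ocneanu rigidity}

In this subsection $\Bbbk$ is algebraically closed and $\cC$ is a finite tensor category. Let $(\cA,b,\mu,e)$ be the adjoint algebra of the regular module category. It is the image of $\one$ under the right adjoint of the forgetful functor $\cZ(\cC) \to \cC$. We use three known facts:
\begin{enumerate}[label=(F\arabic*),itemsep=0em,topsep=.3em]
\item This right adjoint is an equivalence from $\cC$ to the category of right $\cA$-modules in $\cZ(\cC)$ \cite{BN}. In particular $\cA$ is a simple module over itself in $\cZ(\cC)$.
\item $\FP(\cA) = \sum_S \FP(S)\FP(P(S))$, where $S$ runs over the simple objects and $P(S)$ is the projective cover \cite[Lem.\,6.2.4, Thm.\,7.16.6]{EGNO}.
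\item A fusion category $\cC$ has a semisimple center if and only if $\dim(\cC) \neq 0$ \cite[\S 2.5, \S 2.6]{DSPS}.
\end{enumerate}

\begin{theorem}\label{thmOcneanu}
The following are equivalent:
\begin{enumerate}[label={\rm (\roman*)},itemsep=0em,topsep=.3em]
\item $\cC$ is a fusion category with $\dim(\cC) \neq 0$.
\item $\Hmix^{>0}(\cM;\sF,\sG) = 0$ for all module categories $\cM$ and all $\sF,\sG$.
\item $\Hmix^1(\cM) = 0$ for all abelian module categories $\cM$.
\end{enumerate}
\end{theorem}
\begin{proof}
Under (i), the sequence \eqref{seqL} splits by (F3), and every linear functor on $\cC$ preserves cokernels. So (ii) follows from Thm.\,\ref{thmFiniteRigidity}. Clearly (ii) implies (iii).

Assume (iii). By Cor.\,\ref{corSummand} we have
\begin{equation}\label{extZero}
\Ext^1_{\cT,\cT_\ell}(\II,P) = 0 \quad \text{for all } P \in \cT.
\end{equation}
We will construct a morphism $\cA \to \one$ which is non-degenerate and is also a sum of traces. These two properties together force semisimplicity.

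\smallskip

\noindent\textbf{Step 1: an averaging operator.} By Lemma \ref{lemYoneda}, $LU\II$ is the free Tambara module on one element $x \in LU\II(\one,\one)$, and the counit $LU\II \to \II$ sends $x$ to $\id_{\one}$. By \eqref{extZero} the counit has a section, which is given by an invariant element $\omega$. Since $x$ generates $LU\II$, we can write $\omega$ as a finite sum
\[ \omega = \sum_j v_j \circ (A_j \cdot x \cdot B_j) \circ u_j, \qquad u_j : \one \to A_jB_j, \quad v_j : A_jB_j \to \one, \quad \sum_j v_j \circ u_j = \id_{\one}. \]
By freeness, $\sum_j v_j \circ (A_j \cdot p \cdot B_j) \circ u_j$ is invariant for every $P \in \cT$ and every $p \in P(\one,\one)$.

Let $a_X : \cA X \to X$ be the natural transformation corresponding to $\id_\cA$. It is an action of the algebra $\cA$ on $X$, and $a_Z = Za_{\one} \circ b_Z$ by \eqref{moduleTransfo}. Apply the above to the module $P(X,Y) = \Hom_\cC(\cA X,Y)$ of Example \ref{exDY} and to $p = a_{\one}$. We find that
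\[ \lambda = \sum_j v_j \circ a_{A_j}B_j \circ \cA u_j \;:\; \cA \to \one \]
is invariant, that is, a morphism in $\cZ(\cC)$. Moreover $\lambda \circ e = \id_{\one}$.

\smallskip

\noindent\textbf{Step 2: $\lambda$ vanishes on the radical.} Let $J \subset \cA$ be the kernel of the morphism $\cA \to \bigoplus_S SS^*$ given by the actions on the simple objects. It is an ideal of the algebra $\cA$ in $\cC$; the filtration it generates was studied by Shimizu \cite{Shi2}. Choose a projective $W \in \cC$ and $w : W \to \cA$ with image $J$. The natural transformation $\alpha_X = a_X \circ wX$ vanishes on semisimple objects. We claim that
\begin{equation}\label{termZero}
v \circ \alpha_AB \circ Wu = 0 \quad \text{for all } u : \one \to AB \text{ and } v : AB \to \one.
\end{equation}
This will give $\lambda|_J = 0$.

Write $u = \bar{u}B \circ \coev_{{}^*\!B}$ with $\bar{u} : {}^*\!B \to A$. By naturality of $\alpha$ we may absorb $\bar{u}$ into $v$, and so assume that $B = A^*$ and $u = \coev_A$. Then $v = \ev_{A^*} \circ fA^*$ for some $f : A \to A^{**}$. The left-hand side of \eqref{termZero} becomes $\mathrm{tr}(f \circ \alpha_A)$, where
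\[ \mathrm{tr}(g) = \ev_{A^*} \circ gA^* \circ W\coev_A \qquad \text{for } g : WA \to A^{**}. \]
This partial trace is cyclic: $\mathrm{tr}(\iota^{**} \circ g') = \mathrm{tr}(g' \circ W\iota)$ for $\iota : A' \to A$ and $g' : WA \to A'^{**}$. In particular, if $A' \subset A$ is a subobject, then $\mathrm{tr}(g) = 0$ for any $g$ which vanishes on $WA'$ and has image in $A'^{**}$.

Let $0 = A^0 \subset A^1 \subset \cdots$ be the socle filtration of $A$. By naturality, $\alpha_A$ maps $WA^i$ into $A^{i-1}$. The socle filtration is preserved by morphisms and by the autoequivalence $(-)^{**}$. Hence $g = f \circ \alpha_A$ maps $WA^i$ into $(A^{i-1})^{**}$. The objects $W(A^i/A^{i-1})$ are projective \cite[Prop.\,4.2.12]{EGNO}, so we can write $WA = \bigoplus_i C_i$ with $WA^i = C_1 \oplus \cdots \oplus C_i$. The component of $g$ on $C_i$ vanishes on $WA^{i-1}$ and has image in $(A^{i-1})^{**}$, so its trace is zero. Summing over $i$ proves \eqref{termZero}.

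\smallskip

\noindent\textbf{Step 3: semisimplicity.} Let $N$ be the kernel of the morphism $\cA \to \cA^*$ induced by the pairing $\lambda \circ \mu$. It is a subobject in $\cZ(\cC)$, and it is a right ideal by associativity. Since $\lambda \circ e \neq 0$ we have $N \neq \cA$, so $N = 0$ by (F1). But $J$ is an ideal on which $\lambda$ vanishes, so $J \subset N$ and $J = 0$. Thus $\cA$ embeds into $\bigoplus_S SS^*$, and (F2) gives
\[ \sum_S \FP(S)\FP(P(S)) \leq \sum_S \FP(S)^2. \]
Hence $P(S) = S$ for all $S$, and $\cC$ is a fusion category.

All exact sequences in $\cZ(\cC)$ are now allowable. By \eqref{extZero} and Prop.\,\ref{propCompare}, the unit of $\cZ(\cC)$ is projective. So $\cZ(\cC)$ is semisimple \cite[Cor.\,4.2.13]{EGNO}, and $\dim(\cC) \neq 0$ by (F3).
\end{proof}

\section{Examples}\label{secExamples}

The first example applies Thm.\,\ref{thmMain} to categories which are not finite. The other two show that its hypotheses cannot be weakened.

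\subsection{Module categories over a reductive group}

\begin{proposition}
Let $\cC$ be the category of finite-dimensional representations of a complex reductive group $\mathbf{G}$. For every module category $\cM$ and all $\sF,\sG$,
\[ \Hmix^n(\cM;\sF,\sG) \cong \Ext^n_{\mathcal{O}(\mathbf{G})}(\mathbb{C}_1,\cA_{\sF,\sG})^{\mathbf{G}}, \]
where $\mathbb{C}_1$ is the residue field at the neutral element. In particular this space vanishes for $n > \dim \mathbf{G}$. The bound is attained by $\cM = \vect_{\mathbb{C}}$.
\end{proposition}
\begin{proof}
Since $\cC$ is semisimple, $\widehat{\cC}$ is the category of all rational representations. Its center is the category of Yetter--Drinfeld modules over $\mathcal{O}(\mathbf{G})$, that is, of $\mathcal{O}(\mathbf{G})$-modules equivariant for conjugation. The unit is $\mathbb{C}_1$ and the free objects are the $\mathcal{O}(\mathbf{G}) \otimes V$. By noetherianity, $\mathbb{C}_1$ has a resolution by such objects with $V$ finite-dimensional. This resolution is allowable by semisimplicity, and it is free over $\mathcal{O}(\mathbf{G})$. As taking invariants is exact, the formula follows from Thm.\,\ref{thmMain}(a). The vanishing holds because $\mathcal{O}(\mathbf{G})$ is regular of dimension $\dim \mathbf{G}$.

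For $\cM = \vect_{\mathbb{C}}$ we have $\cP_\cM(X,Y) = \Hom_{\mathbb{C}}(X,Y)$. So $\cA_\cM$ is the regular representation and its half-braiding is the flip, which means that it is killed by the maximal ideal of the neutral element. We recover the classical answer $(\Lambda^n\mathfrak{g} \otimes \mathcal{O}(\mathbf{G}))^{\mathbf{G}} \cong \Lambda^n\mathfrak{g}$, where $\mathfrak{g}$ is the Lie algebra of $\mathbf{G}$; compare \cite{Dav}.
\end{proof}

\subsection{An action which is not right exact}\label{exNonExact}

Let $\Bbbk$ be algebraically closed of characteristic $2$ and let $\cC = \Bbbk[\mathbb{Z}/4]\text{-}\mathrm{mod}$. The indecomposable objects are the Jordan blocks $J_1,\ldots,J_4$. Those of non-zero dimension in $\Bbbk$ are $J_1$ and $J_3$, and $J_3J_3 \cong J_1 \oplus J_4^{\oplus 2}$. The semisimplification of $\cC$ (see \cite{EO}) is therefore pointed with group $\mathbb{Z}/2$. Since $\mathrm{H}^3(\mathbb{Z}/2,\Bbbk^\times) = 0$, it is the category of $\mathbb{Z}/2$-graded vector spaces with trivial associator. Let $\cC$ act on $\cM = \vect_\Bbbk$ through this quotient, by forgetting the grading.

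\begin{proposition}
For all $n > 0$ we have $\Hmix^n(\cM) \cong \Bbbk$, whereas $\Ext^n_{\cZ(\cB),\cB}(\one,-) = 0$ for $\cB = \cC$ and for $\cB = \Ind(\cC)$.
\end{proposition}
\begin{proof}
The quotient functor is full and essentially surjective, so the cochains over $\cC$ and over its semisimplification are the same. An $n$-cochain is thus a function $(\mathbb{Z}/2)^n \to \Bbbk$, and $\Hmix^n(\cM) = \mathrm{H}^n(\mathbb{Z}/2,\Bbbk) \cong \Bbbk$. On the other hand, $\cC$ has a normalized cointegral by Example \ref{exHopf}, so $\one$ is relatively projective in both centers.
\end{proof}

\subsection{A category which is not rigid}\label{exNonRigid}

Let $S$ be the monoid which consists of a neutral element $1$ and the four pairs $(i,j) \in \{0,1\}^2$, with product $(i,j)(k,l) = (i,l)$. It is known for having the 2-sphere as its classifying space \cite{Fie}. Let $\Bbbk$ be any field and let $\cC$ be the category of finite-dimensional $S$-graded vector spaces, with simple objects $\delta_s$. It is finite and semisimple, and it acts on $\cM = \vect_\Bbbk$ by forgetting the grading.

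\begin{proposition}
We have $\Hmix^2(\cM) \neq 0$, whereas $\cZ(\cC) \simeq \vect_\Bbbk$ and $\cZ(\widehat{\cC}) \simeq \mathrm{Vect}_\Bbbk$.
\end{proposition}
\begin{proof}
The complex $\Cmix^\bullet(\cM)$ is the bar complex of $S$ with trivial coefficients. Define $c((i,j),(k,l)) = jk$, and let $c$ vanish if one argument is $1$. For $x,y,z \neq 1$ we have $c(xy,z) = c(y,z)$ and $c(x,yz) = c(x,y)$, so $(dc)(x,y,z) = 0$. The same holds trivially if an argument is $1$. If $c = dg$, then evaluating on $((0,j),(k,0))$ gives
\[ jk = g(k,0) - g(0,0) + g(0,j) \quad \text{for all } j,k \in \{0,1\}. \]
This is impossible, because the alternating sum over $j,k$ is $1$ on the left and $0$ on the right.

The category $\widehat{\cC}$ consists of all $S$-graded vector spaces. Let $V$ be one of them, with a half-braiding $b$. Suppose that $V_{(i,j)} \neq 0$ and take $x = (k,l)$ with $k \neq i$. Then $V\delta_x$ has a non-zero component in degree $(i,l)$ and $\delta_xV$ has none, a contradiction. So $V$ is concentrated in degree $1$. Each $b_{\delta_x}$ is then an automorphism of the vector space $V$. It is idempotent because $x$ is, so it is the identity.
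\end{proof}

Thus no formula for $\Hmix^2(\cM)$ by Ext groups in the center, relative or absolute, can hold for all $\cC$. By Thm.\,\ref{thmTambara}, the class of $c$ is a non-zero element of $\Ext^2_{\cT,\cT_\ell}(\II,\cP_\cM)$.

\end{document}
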